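\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1.15in]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\sF}{\mathscr{F}}
\newcommand{\sH}{\mathcal{H}}
\newcommand{\p}{\partial}
\newcommand{\rb}{\partial^*\!}
\newcommand{\eps}{\varepsilon}
\newcommand{\ex}{\mathbf{e}}
\newcommand{\wkly}{\overset{\ast}{\rightharpoonup}}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\divr}{div}
\DeclareMathOperator{\cof}{cof}

\title[A Short Proof of Regularity for H\"older-Coefficient Energies]{A Short Proof of Regularity for Almost-Minimizers\\ of H\"older-Coefficient Surface Energies}
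\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Simmons showed that almost-minimizers of the surface energy determined by a uniformly elliptic, $\alpha$-H\"older continuous matrix are of class $C^{1,\alpha/4}$ away from a singular set of dimension at most $n-8$. We give a short proof of this theorem, with the optimal exponent $\alpha/2$. Excess decay is proved directly, without Lipschitz approximation, from a single explicit competitor and the compactness in $BV$ of two moments of the height.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Solutions of the Plateau problem are found among generalized surfaces, and one must then decide how close they are to being smooth. The same question arises when area is replaced by an anisotropic energy, whose density varies with the position and the tangent plane. This paper concerns the energies
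\begin{equation}\label{energy}
\sF_A(E;U)=\int_{U\cap\rb E}\langle A(x)\nu_E(x),\nu_E(x)\rangle^{1/2}\,d\sH^{n-1}(x)
\end{equation}
of sets of locally finite perimeter $E\subset\R^n$, where the matrix $A$ is uniformly elliptic but only H\"older continuous. We consider sets satisfying
\begin{equation}\label{minimality}
\sF_A(E;B(x,r))\le \sF_A(F;B(x,r))+\kappa r^{\alpha+n-1}
\end{equation}
for all $x\in U$, $r<r_0$, and $F$ with $E\Delta F\Subset U\cap B(x,r)$. The notation is explained in Section \ref{sec:prelim}.

\begin{theorem}[Regularity of almost-minimizers]\label{main}
Let $n\ge2$, let $U\subset\R^n$ be open, and let $A$ be uniformly elliptic and H\"older continuous with exponent $\alpha\in(0,1)$. Let $E$ be a $(\kappa,\alpha)$-almost-minimizer of $\sF_A$ in $U$. Then $U\cap\rb E$ is relatively open in $U\cap\p E$ and is a $C^{1,\alpha/2}$-hypersurface. Moreover, the singular set $\Sigma(E;U)=U\cap(\p E\setminus\rb E)$
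\begin{enumerate}
\item[(i)] is empty if $2\le n\le7$;
\item[(ii)] has no accumulation point in $U$ if $n=8$;
\item[(iii)] is $\sH^s$-null for every $s>n-8$ if $n\ge9$.
\end{enumerate}
\end{theorem}

With $\alpha/4$ in place of $\alpha/2$, this is the theorem of Simmons \cite[Theorem 1.1]{simmons}. In that form it has recently been applied to weighted isoperimetric problems \cite{bcm}. Our purpose is to give a simpler proof. The better exponent, which is optimal by Remark \ref{sharp}, comes at no extra cost.

For minimizers of perimeter, the regularity of the reduced boundary is due to De Giorgi \cite{degiorgi}, and (i)--(iii) come from the work of Simons \cite{simons} and Federer \cite{federer}. Tamanini \cite{tamanini} treated almost-minimizers of perimeter. General elliptic integrands were studied by Almgren \cite{almgren}, Bombieri \cite{bombieri}, Schoen and Simon \cite{schoensimon}, and Duzaar and Steffen \cite{duzaarsteffen}, and energies of the form \eqref{energy} in $\R^3$ by Taylor \cite{taylor}. Tamanini's theorem does not apply as it stands to \eqref{minimality}, because the affine change of variable that turns $\sF_A$ into a perturbation of perimeter depends on the point.

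Simmons therefore adapts the whole scheme of Maggi's book \cite{maggi}. This requires a sharp height bound, a Lipschitz approximation theorem, a harmonic approximation lemma, and a reverse Poincar\'e inequality proved with cone-like competitors and a covering argument. He also develops a compactness theory for the energies $\sF_A$. Goldman, Novaga, and Ruffini use the same scheme to prove a one-step estimate whose error is linear in the deviation from minimality \cite[Section 4.4]{gnr}. That estimate and Tamanini's version of De Giorgi's lemma are the closest relatives of our Theorem \ref{decay}, and it is this linearity that yields the exponent $\alpha/2$. Proofs of regularity based on the maximum principle, such as \cite{savin,dgs}, avoid Lipschitz approximation, but they start from a bound on the mean curvature, which \eqref{minimality} does not provide.

We keep Simmons' change of variable and replace the four ingredients listed above by two observations.
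\begin{enumerate}
\item Contract the set towards a horizontal plane by the factor $\cos\varphi$, where $\varphi$ depends on the horizontal variable. By the Cauchy--Schwarz inequality, the area element at height $t$ is multiplied by at most $(1+t^2|\nabla\varphi|^2)^{1/2}$. This gives the reverse Poincar\'e inequality in one step.
\item Over each horizontal point, sum the normalized heights of the boundary with signs, and do the same with their squares. Both sums are bounded in $BV$, so they subconverge in $L^1$ as the excess tends to zero. Most vertical lines meet the boundary once, so the second limit is the square of the first. This is the strong $L^2$ convergence of the height needed for excess decay.
\end{enumerate}
Both have antecedents. Vertical contractions serve as competitors in Hardt and Simon \cite{hardtsimon}. The first moment is used as a $BV$ function by Bombieri \cite{bombieri}. The $BV$ bound for the moments is an instance of the Jerrard--Soner estimate \cite{jerrardsoner}, from which De Lellis and Spadaro \cite{delellisspadaro} construct Lipschitz approximations. We are not aware of an earlier use of the cosine profile, or of the second moment in place of such an approximation. The remaining steps, namely monotonicity, Campanato iteration, and Federer's blow-up argument, follow classical lines \cite{tamanini,giusti,maggi}, and we include their proofs.

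Apart from the basic measure theory recalled in Section \ref{sec:prelim}, the only result we import is the Simons--Federer theorem on cones that exactly minimize perimeter (Theorem \ref{cones}). It enters only in the final deduction of (i)--(iii), where \cite{simmons} also relies on the classical theory of these cones. The regularity of the reduced boundary is proved without quoting any regularity theorem for minimal or almost-minimal surfaces.

The paper is arranged as follows. In Section \ref{sec:basic} we freeze the coefficients and prove almost-monotonicity and a lower perimeter bound. Section \ref{sec:excess} introduces the excess. The two observations above are carried out in Sections \ref{sec:poincare} and \ref{sec:decay}. We prove the regularity of the reduced boundary in Section \ref{sec:regularity} and estimate the singular set in Section \ref{sec:singular}.

\section{Preliminaries}\label{sec:prelim}

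We write $B(x,r)$ for open balls in $\R^n$, set $B_r=B(0,r)$, and let $\omega_n=|B_1|$. Sets differing by a Lebesgue null set are identified.

\subsection{Sets of locally finite perimeter}
A set $F$ of locally finite perimeter has a \textbf{Gauss--Green measure} $\mu_F$, defined by $\int_F\nabla\Phi=\int\Phi\,d\mu_F$ for $\Phi\in C_c^1(\R^n)$. Its \textbf{perimeter measure} is $\sigma_F=|\mu_F|=P(F;\cdot)$. As in \cite{simmons}, we always take the representative with $\p F=\spt\mu_F$. The \textbf{reduced boundary} $\rb F$ consists of the points $x\in\p F$ at which $\mu_F(B(x,r))/\sigma_F(B(x,r))$ tends to a unit vector $\nu_F(x)$ as $r\to0$. The set of points at which $F$ has density one is $F^{(1)}$. We use the following textbook facts, none of which involves minimality.

\begin{enumerate}
\item[(F1)] \emph{Structure} \cite[Chapter 15]{maggi}. We have $\mu_F=\nu_F\sigma_F$, the measure $\sigma_F$ is $\sH^{n-1}$ restricted to $\rb F$, and $\rb F$ is dense in $\p F$. If $x\in\rb F$, the Gauss--Green and perimeter measures of $(F-x)/r$ converge weakly-$*$, as $r\to0$, to those of a half-space. Also $r^{1-n}P(F;B(x,r))\to\omega_{n-1}$.

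\item[(F2)] \emph{Compactness} \cite[Chapter 12]{maggi}, \cite[Theorem 3.23]{afp}. Sets $F_k$ with locally uniformly bounded perimeters subconverge in $L^1_{\rm loc}$ to a set $F$, with $\mu_{F_k}\wkly\mu_F$ and $\sigma_{F_k}\wkly\sigma\ge\sigma_F$. In particular, perimeter on open sets is lower semicontinuous. A bounded sequence in $BV$ of a ball subconverges in $L^1$.

\item[(F3)] \emph{Gluing} \cite[Theorem 16.16]{maggi}. If $B$ is a ball with $\sigma_F(\p B)=\sigma_G(\p B)=0$, then $(G\cap B)\cup(F\setminus B)$ has locally finite perimeter, and its perimeter on $\p B$ is $\sH^{n-1}((F^{(1)}\Delta G^{(1)})\cap\p B)$.

\item[(F4)] \emph{Change of variable} \cite[Proposition 17.1]{maggi}. Write $\cof L=(\det L)L^{-\top}$. If $f$ is a diffeomorphism of $\R^n$ and $W$ is a Borel set, then
\[
P(f(F);f(W))=\int_W|(\cof\nabla f)\nu_F|\,d\sigma_F,
\]
and $\nu_{f(F)}\circ f$ is $\sigma_F$-a.e.\ a positive multiple of $(\nabla f)^{-\top}\nu_F$.

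\item[(F5)] \emph{Slicing} \cite[Theorem 3.103]{afp}. Let $D\subset\R^{n-1}$ be an open ball and $(a,b)$ a bounded interval. For a.e.\ $z\in D$, the function $1_F(z,\cdot)$ agrees a.e.\ on $(a,b)$ with a step function having $N(z)<\infty$ jumps, and $\int_DN=\int_{D\times(a,b)}|\nu_F\cdot e_n|\,d\sigma_F$.

\item[(F6)] \emph{Hausdorff content} \cite[Proposition 11.3]{giusti}. If $S\subset\R^n$ and $s>0$, then for $\sH^s$-a.e.\ $x\in S$ we have $\limsup_{r\to0}r^{-s}\sH^s_\infty(S\cap B(x,r))>0$.
\end{enumerate}

\subsection{Notions of almost-minimality}
Fix $0<\lambda\le\Lambda$, $\kappa\ge0$, $r_0>0$, and $\alpha\in(0,1)$. We assume that
\[
\lambda|\xi|^2\le\langle A(x)\xi,\xi\rangle\le\Lambda|\xi|^2,\qquad \|A(x)-A(y)\|\le\|A\|_{C^\alpha}|x-y|^\alpha
\]
for all $x,y,\xi\in\R^n$. Only the symmetric part of $A$ enters \eqref{energy}, so we take $A$ symmetric.

\begin{definition}[Almost-minimizers and $\delta$-minimal sets]
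A set of locally finite perimeter $E$ is a \textbf{$(\kappa,\alpha)$-almost-minimizer} of $\sF_A$ in $U$ if it satisfies \eqref{minimality}. Given $\delta\ge0$, a set of locally finite perimeter $F$ is \textbf{$\delta$-minimal} in a bounded open set $W$ if
\[
P(F;W)\le P(G;W)+\delta\qquad\text{whenever }F\Delta G\Subset W.
\]
\end{definition}

If $F$ is $\delta$-minimal in $W$, then it is $\delta$-minimal in every open subset of $W$, and $F/r$ is $r^{1-n}\delta$-minimal in $W/r$.

From now on $E$ is the set in Theorem \ref{main}. Positive constants $C,c$ depend only on $n,\lambda,\Lambda,\kappa,\alpha$, and $\|A\|_{C^\alpha}$, while $C(n)$ depends only on $n$. An assertion about $x\in U\cap\p E$ and $r>0$ holds \textbf{for small $r$} if, for every compact $Q\subset U$, there is $r_Q>0$ such that it holds whenever $x\in Q\cap\p E$ and $r<r_Q$.

\section{Basic Properties of Almost-Minimizers}\label{sec:basic}

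\subsection{Freezing the coefficients}
We combine the change of variable of \cite{simmons} with a dilation, and set
\[
S_x=A(x)^{1/2},\qquad T_{x,r}(p)=\frac{S_x^{-1}(p-x)}{r},\qquad E_{x,r}=T_{x,r}(E).
\]
Then $E_{x,r}/s=E_{x,sr}$. Ellipticity and (F4) give
\begin{gather}
B(p,\lambda^{1/2}rs)\subset T_{x,r}^{-1}\big(B(T_{x,r}(p),s)\big)\subset B(p,\Lambda^{1/2}rs),\label{ellipsoid}\\
P(T_{x,r}(F);T_{x,r}(W))=\frac{r^{1-n}}{\det S_x}\int_W|S_x\nu_F|\,d\sigma_F.\label{frozen}
\end{gather}
In particular, the quantity \eqref{frozen} is comparable to $r^{1-n}P(F;W)$. The next proposition is the only place in the proof where \eqref{minimality} is used.

\begin{proposition}[Freezing]\label{freezing}
For small $r$, the set $E_{x,r}$ is $Cr^\alpha$-minimal in $B_1$.
\end{proposition}

\begin{proof}
Let $R=\Lambda^{1/2}r$ and $W=T_{x,r}^{-1}(B_1)\subset B(x,R)$. Choose $s\in(R,2R)$ with $\sigma_E(\p B(x,s))=0$. Testing \eqref{minimality} in $B(x,2R)$ with $E\setminus B(x,s)$ and using (F3), we find $P(E;W)\le Cr^{n-1}$.

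A competitor for $E_{x,r}$ in $B_1$ has the form $T_{x,r}(F)$ with $E\Delta F\Subset W$. We may assume that its perimeter in $B_1$ does not exceed that of $E_{x,r}$, and then $P(F;W)\le Cr^{n-1}$ as well. For $p\in W$ and $|\xi|=1$, the numbers $\langle A(p)\xi,\xi\rangle^{1/2}$ and $|S_x\xi|$ differ by at most $Cr^\alpha$. Apply \eqref{minimality} in $B(x,R)$ and cancel the equal contributions from outside $W$ to get
\[
\int_W|S_x\nu_E|\,d\sigma_E\le\int_W|S_x\nu_F|\,d\sigma_F+Cr^{\alpha+n-1}.
\]
By \eqref{frozen}, this is the assertion.
\end{proof}

\subsection{Almost-monotonicity and perimeter bounds}
Write $\divr_FX=\divr X-\nu_F\cdot(\nabla X)\nu_F$. As in \cite{simmons,gnr}, a deformation of size $\sqrt\delta$ controls the first variation.

\begin{lemma}[First variation]\label{variation}
Let $F$ be $\delta$-minimal in $B_1$, with $\delta\le1$. Then $P(F;B_1)\le n\omega_n+1$. For each $X\in C_c^\infty(B_1;\R^n)$ there is a constant $C_X$, depending only on $n$ and $X$, such that
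\[
\Big|\int\divr_FX\,d\sigma_F\Big|\le C_X\sqrt\delta.
\]
\end{lemma}

\begin{proof}
Comparison with $F\setminus B_s$ gives $P(F;B_s)\le n\omega_n+\delta$ for a.e.\ $s<1$, which proves the first claim. There is $s_X>0$ such that, for $|s|\le s_X$, the map $f_s=\mathrm{id}+sX$ is a diffeomorphism and $|(\cof\nabla f_s)\nu_F|=1+s\divr_FX+O(s^2)$. By (F4),
\[
-\delta\le P(f_s(F);B_1)-P(F;B_1)\le s\int\divr_FX\,d\sigma_F+C_Xs^2.
\]
Take $s=\pm s_X\sqrt\delta$ if $\delta>0$, and let $s\to0^\pm$ if $\delta=0$.
\end{proof}

Fix a smooth function $\phi$ with $\phi=1$ on $[0,\frac14]$, $\phi'<0$ on $(\frac14,\frac12)$, and $\phi=0$ on $[\frac12,\infty)$. Let $X_0(y)=\phi(|y|)y$ and
\[
I(F)=\int\phi(|y|)\,d\sigma_F,\qquad J(F)=\int|\phi'(|y|)|\frac{(y\cdot\nu_F)^2}{|y|}\,d\sigma_F.
\]
We have $\divr_FX_0=(n-1)\phi+|y|\phi'-\phi'\,(y\cdot\nu_F)^2/|y|$. Differentiating $I(F/r)=r^{1-n}\int\phi(|y|/r)\,d\sigma_F$ therefore gives, for any set $F$ of locally finite perimeter,
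\begin{equation}\label{identity}
r\frac{d}{dr}I(F/r)=J(F/r)-\int\divr_{F/r}X_0\,d\sigma_{F/r}.
\end{equation}

\begin{proposition}[Almost-monotonicity and lower perimeter bound]\label{monotonicity}
For small $r$, the function $r\mapsto I(E_{x,r})+Cr^{\alpha/2}$ is nondecreasing, and
\begin{equation}\label{lower}
P(E;B(x,r))\ge cr^{n-1}.
\end{equation}
Moreover, there is $c_0>0$ such that, for small $r$, the set $F=E_{x,r}$ satisfies
\begin{equation}\label{density}
0\in\p F,\qquad P(F;B(y,s))\ge c_0s^{n-1}\quad\text{for all }y\in B_1\cap\p F,\ 0<s\le1.
\end{equation}
\end{proposition}

\begin{proof}
By \eqref{identity}, Proposition \ref{freezing}, and Lemma \ref{variation}, we have $r\frac{d}{dr}I(E_{x,r})\ge-Cr^{\alpha/2}$. This proves the monotonicity. By \eqref{ellipsoid} and \eqref{frozen},
\[
cr^{1-n}P(E;B(x,\lambda^{1/2}r/4))\le I(E_{x,r})\le Cr^{1-n}P(E;B(x,\Lambda^{1/2}r)).
\]
If $x\in\rb E$, the left-hand side tends to a positive constant independent of $x$ as $r\to0$, by (F1). Monotonicity then gives $I(E_{x,r})\ge c-Cr^{\alpha/2}$, and \eqref{lower} follows. For general $x\in\p E$, the ball $B(x,r)$ contains a ball of radius $r/2$ centered on $\rb E$, so \eqref{lower} holds with a smaller constant. Finally, \eqref{density} follows from \eqref{lower} at the point $T_{x,r}^{-1}(y)$, again by \eqref{ellipsoid} and \eqref{frozen}.
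\end{proof}

\section{The Excess}\label{sec:excess}

It is convenient to measure tilt and height together, and always at unit scale. The \textbf{excess} of a set of locally finite perimeter $F$ is
\[
\ex(F)=\min_{|\xi|=1,\ b\in\R}\ \int_{\overline B_1}\Big(|\nu_F-\xi|^2+(y\cdot\xi-b)^2\Big)\,d\sigma_F(y).
\]

\begin{lemma}[Properties of the excess]\label{excess}\
\begin{enumerate}
\item[(a)] If $T$ is affine, $T$ and $T^{-1}$ are $M$-Lipschitz, and $T^{-1}(B_1)\subset B_1$, then $\ex(T(F))\le C(n,M)\,\ex(F)$.
\item[(b)] If $\mu_{F_k}\wkly\mu_F$ and $\sigma_{F_k}\wkly\sigma_F$, then $\limsup_k\ex(F_k)\le\ex(F)$.
\item[(c)] If $x\in\rb F$, then $\ex((F-x)/r)\to0$ as $r\to0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $L$ be the linear part of $T$. The normal of $F$ and that of the plane $\{y\cdot\xi=b\}$ are both transformed by $\xi\mapsto L^{-\top}\xi/|L^{-\top}\xi|$, which is $2M^2$-Lipschitz on the unit sphere. Distances to the plane grow by at most the factor $M$, and the perimeter measure by at most $M^{n-1}$.

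(b) For fixed $\xi$ and $b$, the integral is the mass given to the compact set $\overline B_1$ by the nonnegative measure $(2+(y\cdot\xi-b)^2)\sigma_F-2\xi\cdot\mu_F$. Such masses are upper semicontinuous under weak-$*$ convergence.

(c) This follows from (b) and (F1), since half-spaces have zero excess.
\end{proof}

\section{The Reverse Poincar\'e Inequality}\label{sec:poincare}

Write $y=(z,t)\in\R^{n-1}\times\R$ and $\nu_F=(\nu',\nu_n)$. Let $D_r\subset\R^{n-1}$ be the open disk of radius $r$ about the origin, and set
\[
K_r=D_r\times(-\tfrac12,\tfrac12),\qquad D=D_{1/2},\qquad K=K_{1/2}.
\]
Note that $B_{1/2}\subset K\subset B_{3/4}$. Fix $\chi\in C_c^\infty((-\frac12,\frac12))$ equal to $1$ near $[-\frac14,\frac14]$.

Suppose that $K\cap\p F\subset\{|t|\le\frac14\}$. Then $1_F$ has a constant value $a_\pm\in\{0,1\}$ on $K\cap\{\pm t>\frac14\}$. The Gauss--Green formula for $\zeta(z)\chi(t)$ gives
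\begin{equation}\label{degree}
\int_K\zeta(z)\,\nu_n\,d\sigma_F=(a_--a_+)\int_D\zeta\,dz
\end{equation}
for $\zeta\in C_c^\infty(D)$, and hence for all bounded Borel functions $\zeta$. We call $F$ \textbf{separated} if in addition $a_-=1$ and $a_+=0$.

\begin{theorem}[Reverse Poincar\'e inequality]\label{poincare}
If $F$ is separated and $\delta$-minimal in $K$, and $|b|\le\frac14$, then
\[
\int_{\overline B_{1/4}}|\nu_F-e_n|^2\,d\sigma_F\le C(n)\int_K(t-b)^2\,d\sigma_F+2\delta.
\]
\end{theorem}

\begin{proof}
Let $Z=D\times\R$ and $Z'=\overline D_{1/4}\times\R$. The statement involves only $F\cap K$, so we may assume that, within $Z$, the set $F$ contains $\{t<-\frac14\}$ and misses $\{t>\frac14\}$. Fix $\eta\in C_c^\infty(D;[0,1])$ with $\eta=1$ on $D_{1/3}$. For $0<s<\pi/2$, consider the diffeomorphism
\[
f_s(z,t)=\big(z,\ b+(t-b)\cos(s\eta(z))\big).
\]
It contracts each vertical line towards the height $b$, so $f_s(F)\Delta F\subset\spt\eta\times[-\frac14,\frac14]$. A direct computation gives
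\[
(\cof\nabla f_s)\nu_F=\Big(\cos(s\eta)\,\nu'+\sin(s\eta)\,s(t-b)\nu_n\nabla\eta,\ \ \nu_n\Big).
\]
Since $|p\cos\varphi+q\sin\varphi|^2\le|p|^2+|q|^2$ for any vectors $p,q$, it follows that
\begin{equation}\label{jacobian}
|(\cof\nabla f_s)\nu_F|\le\big(1+s^2|\nabla\eta|^2(t-b)^2\big)^{1/2}\le1+C(n)(t-b)^2.
\end{equation}
By (F4) and (F2), the sets $f_s(F)$ converge along a sequence $s\to\pi/2$ to a set $G$ with $G\Delta F\Subset K$. Over $D_{1/3}$ the set $G$ equals $\{t<b\}$, so \eqref{degree} gives
\[
P(G;Z')=\sH^{n-1}(D_{1/4})=\int_{Z'}\nu_n\,d\sigma_F.
\]
Each $f_s$ maps the open set $Z\setminus Z'$ onto itself, so \eqref{jacobian} and lower semicontinuity give
\[
P(G;Z\setminus Z')\le P(F;Z\setminus Z')+C(n)\int_K(t-b)^2\,d\sigma_F.
\]
Inserting these two relations in $P(F;Z)\le P(G;Z)+\delta$, we obtain
\[
\int_{Z'}(1-\nu_n)\,d\sigma_F\le C(n)\int_K(t-b)^2\,d\sigma_F+\delta.
\]
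To finish, note that $|\nu_F-e_n|^2=2(1-\nu_n)$ and $\overline B_{1/4}\subset Z'$.
\end{proof}

\section{Excess Decay}\label{sec:decay}

The following form of De Giorgi's lemma assumes almost-minimality in one ball only. This is what allows us to apply it after freezing the coefficients.

\begin{theorem}[Excess improvement]\label{decay}
There exist $\theta\in(0,1)$ and $\eps_0,C_0>0$, depending only on $n$ and $c_0$, such that the following holds. If $F$ is $\delta$-minimal in $B_1$, satisfies \eqref{density}, and has $\ex(F)\le\eps_0$, then
\[
\ex(F/\theta)\le\theta\,\ex(F)+C_0\delta.
\]
\end{theorem}

\begin{proof}
The number $\theta=\theta(n)\le1/16$ will be chosen at the end. If no $\eps_0$ and $C_0$ work, there are $\delta_k$-minimal sets $F_k$ in $B_1$ satisfying \eqref{density} and
\begin{equation}\label{contra}
\eps_k:=\ex(F_k)^{1/2}\to0,\qquad \ex(F_k/\theta)>\theta\eps_k^2+k\delta_k.
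\end{equation}
As $\ex(F_k/\theta)\le\theta^{-n-1}\eps_k^2$, we have $\eps_k>0$ and $\delta_k/\eps_k^2\to0$. After a rotation, the minimum defining $\ex(F_k)$ is attained at $(e_n,b_k)$. Write $\sigma_k=\sigma_{F_k}$, $\nu_{F_k}=(\nu',\nu_n)$, and $\tau=(t-b_k)/\eps_k$. By the definition of $\eps_k$ and Lemma \ref{variation}, for large $k$,
\begin{equation}\label{bounds}
\sigma_k(B_1)\le C(n),\qquad\int_{B_1}\tau^2\,d\sigma_k\le1,\qquad\int_{B_1}|\nu'|^2\,d\sigma_k\le2\int_{B_1}(1-\nu_n)\,d\sigma_k\le\eps_k^2.
\end{equation}

\medskip\noindent\emph{Step 1: the sets are separated.}
If a point $y\in K\cap\p F_k$ has $|t-b_k|\ge2s$, where $0<s\le\frac14$, then \eqref{density} gives $\eps_k^2\ge s^2\sigma_k(B(y,s))\ge c_0s^{n+1}$. Hence
\[
h_k:=\sup_{K\cap\p F_k}|t-b_k|\to0,
\]
and $b_k\to0$ because $0\in\p F_k$. For large $k$ we also have $\int_K\nu_n\,d\sigma_k\ge c_02^{1-n}-\eps_k^2>0$. By \eqref{degree}, $F_k$ is separated.

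\medskip\noindent\emph{Step 2: two moments of the height converge.}
Let $g_k=1_{F_k}-1_{\{t<b_k\}}$. For $z\in D$ and $j=1,2$, define
\[
m_{j,k}(z)=\int_{-1/2}^{1/2}g_k(z,t)\,\p_t(\tau^j)\,dt.
\]
Let $\Phi$ be the product of $\zeta\in C_c^\infty(D)$ and a smooth function of $t$. Subtracting the Gauss--Green formulas of $F_k$ and $\{t<b_k\}$ for the function $\chi\Phi$, we get
\[
\int_Kg_k\nabla\Phi\,dy=\int_K\Phi\,\nu_{F_k}\,d\sigma_k-e_n\int_D\Phi(z,b_k)\,dz.
\]
The vertical component with $\Phi=\zeta\tau^j$ and the horizontal component with $\Phi=\zeta\,\p_t(\tau^j)$ read
\begin{align}
\int_Dm_{j,k}\,\zeta\,dz&=\int_K\zeta\,\tau^j\,\nu_n\,d\sigma_k,\label{moment}\\
\int_Dm_{j,k}\nabla\zeta\,dz&=j\int_K\zeta\,\tau^{j-1}\,\frac{\nu'}{\eps_k}\,d\sigma_k.\label{gradient}
\end{align}
Like \eqref{degree}, the identity \eqref{moment} extends to bounded Borel $\zeta$. By \eqref{bounds} and the Cauchy--Schwarz inequality, both right-hand sides are bounded by $C(n)\sup|\zeta|$. Thus $\|m_{j,k}\|_{BV(D)}\le C(n)$. Passing to a subsequence,
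\[
m_{1,k}\to u\quad\text{and}\quad m_{2,k}\to v\qquad\text{in }L^1(D)\text{ and a.e.},\qquad\|u\|_{L^1(D)}\le C(n).
\]

\medskip\noindent\emph{Step 3: $v=u^2$.}
Let $N_k(z)$ be the number of jumps of $1_{F_k}(z,\cdot)$ in $(-\frac12,\frac12)$. Since $F_k$ is separated, $N_k\ge1$ a.e. By (F5), \eqref{degree}, and \eqref{bounds},
\[
\int_D(N_k-1)\,dz=\int_K(|\nu_n|-\nu_n)\,d\sigma_k\le\eps_k^2.
\]
Where $N_k(z)=1$, the slice of $F_k$ has the form $\{\tau<a\}$, and then $m_{1,k}(z)=a$ and $m_{2,k}(z)=a^2$. So $m_{2,k}=m_{1,k}^2$ outside a set of measure at most $\eps_k^2$. Therefore $v=u^2$ a.e.

\medskip\noindent\emph{Step 4: $u$ is harmonic.}
Given $\zeta\in C_c^\infty(D)$, let $X=\zeta(z)\chi(t)e_n$. On $K\cap\rb F_k$ we have $\divr_{F_k}X=-\nu_n\,\nu'\cdot\nabla\zeta$. Applying \eqref{gradient} to the partial derivatives of $\zeta$, we find
\[
\int_Dm_{1,k}\,\Delta\zeta\,dz=\frac1{\eps_k}\int_K\nu'\cdot\nabla\zeta\,d\sigma_k
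=\frac1{\eps_k}\int_K\Big((1-\nu_n)\,\nu'\cdot\nabla\zeta-\divr_{F_k}X\Big)\,d\sigma_k.
\]
By \eqref{bounds} and Lemma \ref{variation}, this is at most $\eps_k\sup|\nabla\zeta|+C_X\sqrt{\delta_k}/\eps_k$ in absolute value, and so tends to zero. Hence $u$ is harmonic in $D$. Let $\ell(z)=u(0)+\nabla u(0)\cdot z$. Since $\|u\|_{L^1(D)}\le C(n)$, the interior estimates for harmonic functions give
\begin{equation}\label{taylor}
|u(z)-\ell(z)|\le C(n)|z|^2\qquad\text{on }D_{1/4}.
\end{equation}

\medskip\noindent\emph{Step 5: tilting.}
Put $\rho=4\theta\le\frac14$. Expanding the square and using \eqref{degree}, \eqref{moment}, and Step 3, we obtain
\[
\int_{K_\rho}(\tau-\ell)^2\nu_n\,d\sigma_k=\int_{D_\rho}\big(m_{2,k}-2\ell\,m_{1,k}+\ell^2\big)\,dz\ \longrightarrow\ \int_{D_\rho}(u-\ell)^2\,dz.
\]
The factor $\nu_n$ can be dropped in the limit, because
\[
0\le\int_{K_\rho}(\tau-\ell)^2(1-\nu_n)\,d\sigma_k\le\Big(\frac{h_k}{\eps_k}+C(n)\Big)^2\eps_k^2\ \longrightarrow\ 0.
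\]
Write the plane $\{t=b_k+\eps_k\ell(z)\}$ as $\{y\cdot\xi_k=\beta_k\}$, with $|\xi_k|=1$, $\xi_k\to e_n$, and $\beta_k\to0$. The distance $|y\cdot\xi_k-\beta_k|$ to this plane is at most the vertical distance $\eps_k|\tau-\ell|$. So by \eqref{taylor}, for large $k$,
\begin{equation}\label{flat}
\int_{B_\rho}(y\cdot\xi_k-\beta_k)^2\,d\sigma_k\le C(n)\,\theta^{n+3}\eps_k^2.
\end{equation}
Now rotate $F_k/\rho$ so that $\xi_k$ becomes $e_n$. The resulting set is $\rho^{1-n}\delta_k$-minimal in $B_1$. For large $k$ it is separated, since $F_k$ is separated, $h_k+|b_k|\to0$, and $\xi_k\to e_n$. We apply Theorem \ref{poincare} with $b=\beta_k/\rho$, scale back, and use \eqref{flat}:
\begin{equation}\label{tilt}
\int_{\overline B_\theta}|\nu_{F_k}-\xi_k|^2\,d\sigma_k\le C(n)\,\theta^{n+1}\eps_k^2+2\delta_k.
\end{equation}
Dividing \eqref{flat} by $\theta^{n+1}$ and \eqref{tilt} by $\theta^{n-1}$, and adding, we arrive at
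\[
\ex(F_k/\theta)\le C(n)\,\theta^2\eps_k^2+2\theta^{1-n}\delta_k.
\]
Choose $\theta$ so that $C(n)\theta\le1$. Then this contradicts \eqref{contra} for large $k$.
\end{proof}

\section{Regularity of Almost-Minimizers}\label{sec:regularity}

We now iterate Theorem \ref{decay} at each boundary point, with the coefficients frozen at that point.

\begin{theorem}[Small excess implies regularity]\label{regularity}
There is $\eps_*>0$ such that the following holds for $x_0\in U\cap\p E$ and small $r$. If $\ex(E_{x_0,r})\le\eps_*$, then in a neighborhood of $x_0$ the set $\p E$ coincides with $\rb E$ and is the graph of a $C^{1,\alpha/2}$ function.
\end{theorem}

\begin{proof}
\emph{Step 1: decay.}
The affine map $T_{x,r/2}\circ T_{x_0,r}^{-1}$ takes $E_{x_0,r}$ to $E_{x,r/2}$, and it tends to $y\mapsto2y$ as $x\to x_0$. By Lemma \ref{excess}(a), there is a neighborhood $V$ of $x_0$ such that $\ex(E_{x,r/2})\le C(n)\eps_*$ for all $x\in V\cap\p E$. We take $\eps_*=\eps_0/C(n)$.

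Let $x\in V\cap\p E$ and $\rho_j=\theta^jr/2$. We claim that $\ex(E_{x,\rho_j})\le\eps_0\theta^{j\alpha}$ for all $j\ge0$. If this holds for some $j$, then Propositions \ref{freezing} and \ref{monotonicity} allow us to apply Theorem \ref{decay}, and
\[
\ex(E_{x,\rho_{j+1}})\le(\theta\eps_0+Cr^\alpha)\,\theta^{j\alpha}\le\eps_0\theta^{(j+1)\alpha},
\]
because $Cr^\alpha\le(\theta^\alpha-\theta)\eps_0$ for small $r$. The claim follows by induction.

Given $0<s\le\lambda^{1/2}r/2$, choose $j$ with $\lambda^{1/2}\rho_{j+1}<s\le\lambda^{1/2}\rho_j$. Since $(E-x)/s=(\rho_j/s)S_xE_{x,\rho_j}$, Lemma \ref{excess}(a) gives
\begin{equation}\label{power}
\ex((E-x)/s)\le C(s/r)^\alpha.
\end{equation}

\medskip\noindent\emph{Step 2: the normal is H\"older continuous.}
Let $\xi(x,s)$ be an optimal unit vector for the excess in \eqref{power}, and let $a(x,s)=\mu_E(B(x,s))/\sigma_E(B(x,s))$. Suppose that $x'\in\p E$, $B(x',s')\subset B(x,s)$, and $s'\ge s/2$. By Jensen's inequality, \eqref{lower}, and \eqref{power},
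\[
|a(x',s')-\xi(x,s)|^2\le\frac{C}{s^{n-1}}\int_{B(x,s)}|\nu_E-\xi(x,s)|^2\,d\sigma_E\le C(s/r)^\alpha.
\]
This applies in particular to $(x',s')=(x,s)$. Hence $|a(x,s)|\to1$ as $s\to0$, and
\begin{equation}\label{campanato}
|a(x',s')-a(x,s)|\le C(s/r)^{\alpha/2}.
\end{equation}
Taking $x'=x$ and summing over dyadic scales, we see that $a(x,s)$ converges to a unit vector. So $x\in\rb E$, and $|\nu_E(x)-a(x,s)|\le C(s/r)^{\alpha/2}$. For nearby points $x,x'\in V\cap\p E$, we now use \eqref{campanato} with $s'=|x-x'|$ and $s=2s'$ to get
\begin{equation}\label{holder}
|\nu_E(x)-\nu_E(x')|\le C\big(|x-x'|/r\big)^{\alpha/2}.
\end{equation}

\medskip\noindent\emph{Step 3: the boundary is a graph.}
This step is classical; compare \cite[Theorem 4.11]{giusti}. Choose coordinates with $\nu_E(x_0)=e_n$, and a ball $B\subset V$ about $x_0$ such that $|\nu'|\le\nu_n$ on $B\cap\p E$. Let $\Gamma=\{(z,t):t>|z|\}$. For $w\in\Gamma$ we have $\p_w1_E=-w\cdot\mu_E\le0$ in $B$. Thus $p\mapsto|E\cap B(p,s)|$ is nonincreasing in the direction $w$ as long as $B(p,s)\subset B$.

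Every $x\in B\cap\p E$ is a limit of points where $E$ has density $0$, and of points where it has density $1$. As $\Gamma$ is open, it follows that $E$ has density $0$ throughout $B\cap(x+\Gamma)$ and density $1$ throughout $B\cap(x-\Gamma)$. In particular, neither of these open sets meets $\p E$. A vertical line close to $x_0$ meets both $B\cap(x_0+\Gamma)$ and $B\cap(x_0-\Gamma)$. It must meet $\p E$ in between, since $1_E$ is locally constant off $\p E$. Hence, near $x_0$, the set $E$ is the subgraph and $\p E$ is the graph of a $1$-Lipschitz function $g$. Finally, $\nabla g(z)=-(\nu'/\nu_n)(z,g(z))$ for a.e.\ $z$, so $g\in C^{1,\alpha/2}$ by \eqref{holder}.
\end{proof}

\begin{corollary}[Regularity of the reduced boundary]\label{reduced}
The set $U\cap\rb E$ is relatively open in $U\cap\p E$ and is a $C^{1,\alpha/2}$-hypersurface.
\end{corollary}

\begin{proof}
If $x_0\in U\cap\rb E$, parts (a) and (c) of Lemma \ref{excess} give $\ex(E_{x_0,r})\le C\,\ex\big((E-x_0)/(\Lambda^{1/2}r)\big)\to0$ as $r\to0$. So Theorem \ref{regularity} applies at $x_0$.
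\end{proof}

\begin{remark}[Optimality of the exponent]\label{sharp}
As is well known, $\alpha/2$ cannot be improved even for $A=I$. Let $F$ be the subgraph of any compactly supported $C^{1,\alpha/2}$ function, let $B$ be a ball of radius $r$, and let $\xi$ be the normal at a point of $B\cap\p F$. If $F\Delta G\Subset B$, then $\mu_F(B)=\mu_G(B)$, so
\[
P(F;B)-P(G;B)\le\int_B(1-\xi\cdot\nu_F)\,d\sigma_F=\frac12\int_B|\nu_F-\xi|^2\,d\sigma_F=O(r^{\alpha+n-1}).
\]
Thus $F$ is a $(\kappa,\alpha)$-almost-minimizer for some $\kappa$.
\end{remark}

\section{Analysis of the Singular Set}\label{sec:singular}

A \textbf{minimizing cone} is a set $F$ that is $0$-minimal in every ball and satisfies $F/s=F$ for all $s>0$. We write $\Sigma(F)=\p F\setminus\rb F$. We will transfer the following classical theorem from these cones to $E$.

\begin{theorem}[Simons \cite{simons}, Federer \cite{federer}; see {\cite[Chapter 28]{maggi}}]\label{cones}
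Let $F\subset\R^n$ be a minimizing cone. If $n\le7$, then $\Sigma(F)=\varnothing$. If $n=8$, then $\Sigma(F)\subset\{0\}$. If $n\ge9$, then $\sH^s(\Sigma(F))=0$ for all $s>n-8$.
\end{theorem}

\subsection{Blow-up limits}

\begin{proposition}[Blow-ups and their singular points]\label{blowup}
Let $x\in U\cap\p E$ and $r_k\to0$. A subsequence of $E_k=E_{x,r_k}$ converges in $L^1_{\rm loc}$ to a minimizing cone $F$. Moreover, if $x_k\in\Sigma(E;U)$ and $T_{x,r_k}(x_k)\to y$ along a further subsequence, then $y\in\Sigma(F)$.
\end{proposition}

\begin{proof}
\emph{Step 1: the limit is minimizing.}
For each $R>0$ we have $E_k=R\,E_{x,Rr_k}$. By Proposition \ref{freezing} and Lemma \ref{variation}, the sets $E_k$ are $o(1)$-minimal in $B_R$ and have bounded perimeter there. By (F2), we may assume that $E_k\to F$ in $L^1_{\rm loc}$, $\mu_{E_k}\wkly\mu_F$, and $\sigma_{E_k}\wkly\sigma\ge\sigma_F$. We may also assume that $\sum_k|(E_k\Delta F)\cap B_k|<\infty$. Then, for a.e.\ $R$, the sphere $\p B_R$ is null for $\sigma$ and for every $\sigma_{E_k}$, and integration in polar coordinates shows that
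\[
\sH^{n-1}\big((E_k^{(1)}\Delta F^{(1)})\cap\p B_R\big)\to0.
\]
Fix such an $R$ and let $G\Delta F\Subset B_R$. Comparing $E_k$ with $(G\cap B_R)\cup(E_k\setminus B_R)$ in $B_{R+1}$ and using (F3), we obtain
\[
P(F;B_R)\le\sigma(B_R)=\lim_kP(E_k;B_R)\le P(G;B_R).
\]
So $F$ is $0$-minimal in every ball. The choice $G=F$ shows that $\sigma=\sigma_F$.

\medskip\noindent\emph{Step 2: the limit is a cone.}
By Proposition \ref{monotonicity}, $I(E_{x,r})$ has a limit as $r\to0$. Hence $I(F/s)=\lim_kI(E_{x,sr_k})$ is independent of $s$. By \eqref{identity} and Lemma \ref{variation} with $\delta=0$, we get $J(F/s)=0$ for all $s>0$. Thus $\nu_F$ is $\sigma_F$-a.e.\ orthogonal to the position vector. This means that the radial derivative of $1_F$ vanishes, so $F$ is a cone.

\medskip\noindent\emph{Step 3: singular points persist.}
Let $y_k=T_{x,r_k}(x_k)\to y$, and note that $x_k\to x$. For each $s>0$ and large $k$, the bound \eqref{lower} at $x_k$ gives $P(E_k;B(y_k,s))\ge cs^{n-1}$. Since $\sigma_{E_k}\wkly\sigma_F$, it follows that $y\in\p F$.

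For fixed $s>0$, the set $E_{x_k,sr_k/2}$ is the image of $(E_k-y)/s$ under the affine map
\[
w\mapsto2S_{x_k}^{-1}S_x\Big(w+\frac{y-y_k}{s}\Big),
\]
which tends to $w\mapsto2w$. By parts (a) and (b) of Lemma \ref{excess},
\[
\limsup_k\ex(E_{x_k,sr_k/2})\le C(n)\,\ex((F-y)/s).
\]
If $y\in\rb F$, then Lemma \ref{excess}(c) provides an $s$ for which the right-hand side is less than $\eps_*$. Theorem \ref{regularity} then gives $x_k\in\rb E$ for large $k$, a contradiction. So $y\in\Sigma(F)$.
\end{proof}

\subsection{Dimension estimates}

\begin{proof}[Proof of Theorem \ref{main}]
The first assertion is Corollary \ref{reduced}. Write $\Sigma=\Sigma(E;U)$. In each case below, $F$ is the cone given by Proposition \ref{blowup} for the chosen $x$ and $r_k$.

(i) Suppose that $x\in\Sigma$. Take any $r_k\to0$ and let $x_k=x$. Then $0\in\Sigma(F)$, which Theorem \ref{cones} excludes when $n\le7$.

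(ii) Suppose that $x_k\in\Sigma\setminus\{x\}$ and $x_k\to x\in U$. Then $x\in\p E$. Take $r_k=|S_x^{-1}(x_k-x)|$, so that $|T_{x,r_k}(x_k)|=1$. Then $\Sigma(F)$ contains a unit vector, which Theorem \ref{cones} excludes when $n=8$.

(iii) Suppose that $n\ge9$, $s>n-8$, and $\sH^s(\Sigma)>0$. By (F6) and \eqref{ellipsoid}, and because $T_{x,r}^{-1}$ is $\Lambda^{1/2}r$-Lipschitz, there are $x\in\Sigma$, $r_k\to0$, and $\gamma>0$ with
\[
\sH^s_\infty\big(T_{x,r_k}(\Sigma)\cap B_1\big)\ge\gamma\qquad\text{for all }k.
\]
By Theorem \ref{cones}, $\Sigma(F)$ lies in an open set $O$ with $\sH^s_\infty(O)<\gamma$. So for each $k$ there is a point $y_k\in T_{x,r_k}(\Sigma)\cap B_1$ outside $O$. A limit point of the $y_k$ lies outside $O$, but it belongs to $\Sigma(F)$ by Proposition \ref{blowup}. This contradiction completes the proof.
\end{proof}

\end{document}
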